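\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short existence proof for the Schr\"odinger-Poisson system with steep potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract}: Jiang and Zhou proved that the system
\[
-\Delta u+(1+\mu g(x))u+\lambda\phi u=|u|^{p-1}u,\qquad -\Delta\phi=u^2\qquad\text{in }\R^3,
\]
with a non-radial well $g$ and $p\in(1,2)$, has a solution of positive energy and a ground state when $\lambda$ is small and $\mu$ is large. We give a short proof based on the quadratic form inequality $-\Delta+\lambda\phi_u\geq2\sqrt\lambda\,|u|$, which holds for every $u\in H^1(\R^3)$. It gives both the boundedness and the compactness of (PS) sequences, so the mountain pass theorem applies directly to the energy on $\R^3$. We recover all the estimates of the original theorem, on a larger range of $\mu$. Their existence theorem for $p\in[3,5)$ follows from the same compactness lemma.

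\section{Introduction}
We consider the system
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u+V_\mu(x)u+\lambda\phi u=|u|^{p-1}u, & x\in\R^3,\\
-\Delta\phi=u^2,\quad \phi(x)\to0\text{ as }|x|\to\infty,
\end{array}\right.
\end{equation}
with $\lambda,\mu>0$, $p\in(1,5)$ and $V_\mu=1+\mu g$. The following hypotheses are in force throughout.
\begin{description}
\item[$\rm(G_1)$] $0\leq g\in L^\infty(\R^3)$.
\item[$\rm(G_2)$] The zero set $\Omega_0$ of $g$ is bounded and contains a ball.
\item[$\rm(G_3)$] $\liminf_{|x|\to\infty}g(x)=1$.
\end{description}

For $\mu=0$, Ruiz \cite{R} studied (\ref{P}) among radial functions. Without symmetry, the case $p\in(1,2)$ was settled for large $\mu$ by Jiang and Zhou \cite{JZ}. They solve the problem on balls, prove $L^\infty$ estimates, deduce uniform $H^1$ bounds and tail estimates by cut-off arguments, and let the radius tend to infinity. Du \cite{Du} later treated a closely related steep well problem for all $p\in(1,3)$. He truncates the nonlocal term, shows that for small $\lambda$ the truncation is inactive along a Cerami sequence, identifies the weak limit as a solution, and splits it off. His existence theorem does not contain the explicit threshold for $\mu$, the pointwise bound or the ground state of \cite{JZ}. Steep wells in this range are also the subject of \cite{SW}, which we were unable to consult.

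Our starting point is the inequality $\int|u|^3\leq|\nabla u|_2|\nabla\phi_u|_2$ of Lions \cite{L}, where $\phi_u$ is the Newton potential of $u^2$. It was used to bound (PS) sequences or to prove coercivity for radial functions in \cite{R}, on balls in \cite{JZ}, and for confining potentials in \cite{LM}; see also \cite{CW} for coercivity with a variable charge. We observe that it extends to two independent functions:
\[
\int|\nabla w|^2+\lambda\int\phi_uw^2\geq2\sqrt\lambda\int|u|w^2\qquad\text{for all }u,w\in H^1(\R^3).
\]
The proof combines Lions' argument with a familiar fact of Hartree-Fock theory, that the exchange energy does not exceed the direct energy. We know of no earlier use of this extension.

For $p<2$ the function $|u|^{p-1}-2\sqrt\lambda|u|$ is bounded above by a constant independent of $u$. Hence, for large $\mu$, the operator $-\Delta+V_\mu+\lambda\phi_u-|u|^{p-1}$ is coercive up to a term supported in a fixed ball, \emph{uniformly in $u$}. Testing it on $u_n$ bounds a (PS) sequence, and testing it on $u_n-u$ gives strong convergence. The existence proof therefore needs no approximating problem, truncation, cut-off function, $L^\infty$ estimate or Brezis-Lieb splitting.

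Two ingredients are taken from \cite{JZ} and proved again here: the mountain pass geometry, and the comparison argument of Lemma \ref{Linf}, which serves only to obtain the stated pointwise bound.

\medskip
{\bf Notations:} Integrals are over $\R^3$ unless indicated, $|\cdot|_q$ is the $L^q$ norm, $B_R=\{|x|<R\}$, and $S>0$ is the constant in the Sobolev inequality $S|v|_6^2\leq|\nabla v|_2^2$. We work in $H=H^1(\R^3)$, with
\[
\langle u,v\rangle=\int\nabla u\cdot\nabla v+V_\mu uv,\qquad\|u\|^2=\langle u,u\rangle .
\]
This is the space $\mathscr D_V$ of \cite{JZ}. Let $\Gamma(x)=1/(4\pi|x|)$. Recall that if $f\in L^{6/5}$, then $\Gamma*f\in\mathscr D^{1,2}(\R^3)$ and
\begin{equation}\label{poisson}
\int\nabla(\Gamma*f)\cdot\nabla v=\int fv\qquad\text{for all }v\in\mathscr D^{1,2}(\R^3).
\end{equation}
For $u\in H$ put $\phi_u=\Gamma*u^2$. This function vanishes at infinity, because $\Gamma\in L^2+L^4$ and $u^2\in L^2\cap L^{4/3}$, and it is positive if $u\neq0$. The Cauchy-Schwarz and Hardy inequalities give $\phi_u\leq\frac1{2\pi}|u|_2|\nabla u|_2$. As $|\nabla\phi_u|_2^2=\int\phi_uu^2$, we get
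\begin{equation}\label{phi}
0\leq\phi_u\leq\|u\|^2,\qquad|\nabla\phi_u|_2\leq\|u\|^2 .
\end{equation}
The energy
\[
I(u)=\frac12\|u\|^2+\frac\lambda4\int\phi_uu^2-\frac1{p+1}\int|u|^{p+1}
\]
is of class $C^1$ on $H$ (see \cite{DM}), and $I'(u)w=Q_u(u,w)$, where
\[
Q_u(v,w)=\langle v,w\rangle+\int\big(\lambda\phi_u-|u|^{p-1}\big)vw .
\]
As in \cite{JZ}, a \emph{solution} of (\ref{P}) is a critical point $u$ of $I$, paired with $\phi=\phi_u$. A \emph{ground state} is a nontrivial solution of least energy among all nontrivial solutions.

For $p\in(1,2)$ let $c_p=(p-1)(2-p)^{\frac{2-p}{p-1}}\in(0,1)$. By calculus,
\begin{equation}\label{max}
\max_{t\geq0}\,(t^{p-1}-at)=(c_p/a)^{\frac{p-1}{2-p}}\qquad\text{for }a>0 .
\end{equation}
We set
\begin{align*}
K_\lambda&=\max_{t\geq0}\big(t^{p-1}-2\sqrt\lambda\,t\big)=\Big(\frac{c_p}{2\sqrt\lambda}\Big)^{\frac{p-1}{2-p}},\\
C_{p,\lambda}&=\max_{t\geq0}\Big(t^p-\frac\lambda{c_p}t^2\Big)
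=2^{\frac2{p-2}}(2-p)^{\frac{2p-1}{p-1}}\Big[\frac{p(p-1)}\lambda\Big]^{\frac p{2-p}} .
\end{align*}
The results are as follows.

\begin{theorem}\label{T1}
Let $p\in(1,2)$. There is $\lambda_*\in(0,\infty)$ such that, for every $\lambda\in(0,\lambda_*)$,
\begin{equation}\label{thresholds}
0<K_\lambda-1<\mu_1:=C_{p,\lambda}^{p-1}-1,
\end{equation}
and for every $\mu>K_\lambda-1$ problem (\ref{P}) has a nontrivial solution $(u,\phi)$ with
\[
I(u)\in[\alpha,c_\lambda],\quad\|u\|+|\nabla\phi|_2\leq M_\mu,\quad
|u|\leq C_{p,\lambda},\quad0<\phi\leq M_\mu .
\]
The constants $\alpha,c_\lambda>0$ do not depend on $\mu$, and $M_\mu$ is decreasing in $\mu$.
\end{theorem}

\begin{theorem}\label{T2}
Let $p\in[3,5)$. For every $\lambda>0$ there are positive constants $M_0,M_1,M,c_\lambda$, independent of $\mu$ and nondecreasing in $\lambda$, such that for $\mu>\max\{0,M_0^{p-1}-1\}$ problem (\ref{P}) has a nontrivial solution $(u,\phi)$ with
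\[
I(u)\in[\alpha,c_\lambda],\quad\|u\|+|\nabla\phi|_2\leq M,\quad|u|\leq M_0,\quad0<\phi\leq M_1 .
\]
The constant $\alpha>0$ depends only on $p$.
\end{theorem}

\begin{theorem}\label{T3}
Let $p\in(1,2)$, $\lambda\in(0,\lambda_*)$ and $\mu>K_\lambda-1$. Then (\ref{P}) has a ground state.
\end{theorem}

\begin{remark}\rm
These statements contain Theorems 1.1, 1.2 and 1.6 of \cite{JZ}, in the numbering of the arXiv version. For $p\in(1,2)$ the hypothesis there is $\mu>\mu_1$, which is stronger than ours by (\ref{thresholds}). As $\lambda\to0$, $\mu_1$ has the order of $K_\lambda^{2p}$. We do not revisit the asymptotic results of \cite{JZ}.
\end{remark}

\section{Compactness of (PS) sequences on $\R^3$}

\begin{lemma}\label{key}
For all $u,w\in H$,
\[
\int|u|w^2\leq|\nabla w|_2\Big(\int\phi_uw^2\Big)^{1/2}.
\]
\end{lemma}
{\it Proof.} Since $|uw|\in L^{6/5}$, we may apply (\ref{poisson}) to $\psi=\Gamma*|uw|$. The choice $v=|w|$ gives
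\[
\int|u|w^2=\int\nabla\psi\cdot\nabla|w|\leq|\nabla\psi|_2|\nabla w|_2 .
\]
The choice $v=\psi$, the inequality $ab\leq\frac12(a^2+b^2)$ and the symmetry in $x,y$ give
\begin{align*}
|\nabla\psi|_2^2&=\iint\Gamma(x-y)\,|u(x)w(y)|\,|u(y)w(x)|\,dx\,dy\\
&\leq\iint\Gamma(x-y)\,u(y)^2w(x)^2\,dx\,dy=\int\phi_uw^2.\qquad\Box
\end{align*}

\begin{lemma}\label{garding}
Let $p\in(1,2)$ and $\tau>\max\{0,K_\lambda-1\}$. There are $\delta,C,R>0$, depending only on $p,\lambda,\tau,g$, such that for all $\mu\geq\tau$ and $u,w\in H$,
\begin{align}
Q_u(w,w)&\geq\delta\|w\|^2-C\int_{B_R}w^2,\label{G}\\
I'(u)u&\geq\delta\|u\|^2-C.\label{B}
\end{align}
\end{lemma}
{\it Proof.} For $\theta\in(0,1]$ let $f_\theta(t)=t^{p-1}-2\theta\sqrt\lambda\,t$, $t\geq0$. By Lemma \ref{key},
\[
\theta|\nabla w|_2^2+\lambda\int\phi_uw^2\geq2\sqrt{\theta\lambda}\int|u|w^2\geq2\theta\sqrt\lambda\int|u|w^2 .
\]
Hence, for every $\mu>0$,
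\begin{equation}\label{theta}
Q_u(w,w)\geq(1-\theta)\|w\|^2+\int\big(\theta V_\mu-f_\theta(|u|)\big)w^2 .
\end{equation}
By (\ref{max}), $\max f_\theta\to K_\lambda<1+\tau$ as $\theta\to1$. Fix $\theta<1$ with $\max f_\theta<\theta(1+\tau)$. By $\rm(G_3)$ there is $R$ such that $\theta V_\mu\geq\theta V_\tau\geq\max f_\theta$ outside $B_R$ for all $\mu\geq\tau$. Thus
\[
Q_u(w,w)\geq(1-\theta)\|w\|^2-\int_{B_R}f_\theta(|u|)w^2 .
\]
Since $f_\theta$ is bounded above, (\ref{G}) follows. Since $t^2f_\theta(t)$ is also bounded above, taking $w=u$ gives (\ref{B}). $\Box$

\begin{lemma}\label{compact}
Let $p\in(1,5)$ and let $\{u_n\}\subset H$ be bounded, with $I'(u_n)\to0$. Suppose that (\ref{G}) holds for $u=u_n$ and all $w\in H$, with $\delta,C,R$ independent of $n$. Then $\{u_n\}$ has a convergent subsequence.
\end{lemma}
{\it Proof.} Along a subsequence there is $u\in H$ such that $w_n=u_n-u\to0$ weakly in $H$, in $L^2(B_R)$ and a.e. For $1\leq r<3$, the functions $|w_n|^r$ are bounded in $L^2$ and tend to $0$ a.e., hence weakly in $L^2$. Since $|u|^r\in L^2$, we get $|uw_n|_r\to0$. By (\ref{phi}) and H\"older's inequality,
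\[
|Q_{u_n}(u,w_n)|\leq|\langle u,w_n\rangle|+\lambda\|u_n\|^2|uw_n|_1+|u_n|_{p+1}^{p-1}|uw_n|_{\frac{p+1}2}\to0 .
\]
As $Q_{u_n}(w_n,w_n)=I'(u_n)w_n-Q_{u_n}(u,w_n)$, inequality (\ref{G}) gives
\[
\delta\|w_n\|^2\leq I'(u_n)w_n-Q_{u_n}(u,w_n)+C\int_{B_R}w_n^2\to0.\qquad\Box
\]

\begin{proposition}\label{PS}
Let $p\in(1,2)$ and $\mu>\max\{0,K_\lambda-1\}$. Every sequence $\{u_n\}\subset H$ with $I'(u_n)\to0$ has a convergent subsequence.
\end{proposition}
{\it Proof.} Use Lemma \ref{garding} with $\tau=\mu$. The sequence is bounded by (\ref{B}), and Lemma \ref{compact} applies by (\ref{G}). $\Box$

\section{$L^\infty$-norm estimates for solutions of (\ref{P})}

The first estimate is Lemma 3.1 of \cite{JZ}, and we follow its argument. Our only simplification is that the test function below lies in $H$ because it is dominated by $|u|$, so no regularity or decay estimate is needed.

\begin{lemma}\label{Linf}
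If $p\in(1,2)$, every solution $u$ of (\ref{P}) satisfies $|u|\leq C_{p,\lambda}$ a.e.
\end{lemma}
{\it Proof.} Let $v=(u-c_p\phi_u)^+$. Then $\nabla v\in L^2$ and $0\leq v\leq|u|$, so $v\in H$. Also $u>0$ wherever $v>0$. By (\ref{max}) with $a=c_p$, we have $t^p-t\leq c_pt^2$ for $t\geq0$. So $I'(u)v=0$ and (\ref{poisson}) yield
\[
\int\nabla u\cdot\nabla v\leq\int(|u|^p-|u|)v\leq c_p\int u^2v=c_p\int\nabla\phi_u\cdot\nabla v .
\]
This says that $|\nabla v|_2^2\leq0$. Hence $v=0$, that is, $u\leq c_p\phi_u$.

Now take $v=(u-C_{p,\lambda})^+$, which belongs to $H\cap L^1$. Using $\phi_u\geq u/c_p$, we get
\[
\int|\nabla v|^2+uv\leq\int\Big(|u|^p-\frac\lambda{c_p}u^2\Big)v\leq C_{p,\lambda}\int v .
\]
This says that $\int|\nabla v|^2+v^2\leq0$, so $u\leq C_{p,\lambda}$. The same holds for the solution $-u$. $\Box$

\medskip
The second estimate is needed only for Theorem \ref{T2}. It is a standard De Giorgi iteration, carried out in the Appendix.

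\begin{lemma}\label{DG}
If $p\in(1,5)$, $E>0$ and $u$ is a solution of (\ref{P}) with $\|u\|^2\leq E$, then
$|u|\leq L(E):=2\,(32S^{-3}E^2)^{\frac1{5-p}}$ a.e.
\end{lemma}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

On functions supported in $\Omega_0$, the energy $I$ is independent of $\mu$ and nondecreasing in $\lambda$. Put
\[
\mathscr E_\lambda=\{e\in C_0^\infty({\rm int}\,\Omega_0):I(e)<0\},\qquad
\lambda_*=\sup\{\lambda>0:\mathscr E_\lambda\neq\emptyset\}.
\]
A large multiple of any nonzero $e\in C_0^\infty({\rm int}\,\Omega_0)$ has negative energy for $\lambda=0$, and hence for small $\lambda$. So $\lambda_*>0$. For $\lambda\in(0,\lambda_*)$ the number
\[
c_\lambda=1+\inf_{e\in\mathscr E_\lambda}\max_{0\leq t\leq1}I(te)
\]
is finite, independent of $\mu$ and nondecreasing in $\lambda$.

We use the mountain pass theorem in the following form \cite[Theorem 1.15]{W}. If $J$ is a $C^1$ functional on a Hilbert space, $J(0)=0$, $J\geq\alpha>0$ on the sphere $\|u\|=\rho$, and $J(e)<0$ for some $e$ with $\|e\|>\rho$, then there is a sequence with $J'(u_n)\to0$ and $J(u_n)\to c\in[\alpha,\max_{0\leq t\leq1}J(te)]$.

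\begin{lemma}\label{MP}
Let $p\in(1,5)$. There is $\alpha>0$, depending only on $p$, such that for all $\lambda\in(0,\lambda_*)$ and $\mu>0$ some sequence $\{u_n\}\subset H$ satisfies $I'(u_n)\to0$ and $I(u_n)\to c\in[\alpha,c_\lambda]$.
\end{lemma}
{\it Proof.} Since $V_\mu\geq1$, the Sobolev embedding gives $\rho>0$, depending only on $p$, such that $I(u)\geq\frac14\|u\|^2$ for $\|u\|\leq\rho$. Let $\alpha=\rho^2/4$ and choose $e\in\mathscr E_\lambda$ with $\max_{[0,1]}I(te)\leq c_\lambda$. Then $\|e\|>\rho$ because $I(e)<0$, and the mountain pass theorem applies. $\Box$

\medskip
{\bf Proof of Theorem \ref{T1}:} Let $\lambda\in(0,\lambda_*)$. We first check (\ref{thresholds}). If $K_\lambda\leq1$, then (\ref{theta}) with $\theta=1$ gives $I'(u)u\geq0$ for all $u$. Integrating along rays gives $I\geq0$, which contradicts $\mathscr E_\lambda\neq\emptyset$. So $K_\lambda>1$, and in particular $\lambda_*\leq c_p^2/4<\infty$. Let $\kappa=K_\lambda^{1/(p-1)}>1$. Taking $t=2\kappa^2$ in the definition of $C_{p,\lambda}$ gives
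\[
C_{p,\lambda}\geq(2^p-c_p)\kappa^{2p}>\kappa,
\]
which proves (\ref{thresholds}).

Let $\mu>K_\lambda-1$. By Proposition \ref{PS}, a subsequence of the sequence in Lemma \ref{MP} converges to a solution $u$ with $I(u)\in[\alpha,c_\lambda]$. Thus $u\neq0$ and $\phi_u>0$. Lemma \ref{Linf} gives $|u|\leq C_{p,\lambda}$.

Finally, let $m(\tau)$ be the supremum of $\|v\|$ over all $\mu\geq\tau$ and all solutions $v$ for that value of $\mu$. The function $m$ is nonincreasing, and by (\ref{B}) it is finite for $\tau>K_\lambda-1$. In view of (\ref{phi}), the remaining bounds hold with $M_\mu=m(\mu)+m(\mu)^2+1/\mu$. $\Box$

\medskip
{\bf Proof of Theorem \ref{T2}:} We use the scaling of \cite{R,JZ}. Take $x_0\in{\rm int}\,\Omega_0$ and a nonzero $e\in C_0^\infty(\R^3)$, and put $e_t(x)=t^2e(t(x-x_0))$. For large $t$, $e_t$ is supported in ${\rm int}\,\Omega_0$ and
\[
I(e_t)=a_1t^3+a_2t-a_3t^{2p-1}<0,
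\]
where $a_1,a_2,a_3>0$ do not depend on $t$. Hence $\lambda_*=\infty$.

Set $E=4c_\lambda+1$, $M_0=L(E)$, $M_1=E$ and $M=\sqrt E+E$. These constants are independent of $\mu$ and nondecreasing in $\lambda$. Let $\mu>\max\{0,M_0^{p-1}-1\}$ and take $\{u_n\}$ from Lemma \ref{MP}. Since $p\geq3$, we have $\|u_n\|^2\leq4I(u_n)-I'(u_n)u_n$. So $\{u_n\}$ is bounded, and $\|u_n\|^2\leq E$ for large $n$. For such $n$,
\[
|u_n|^{p-1}\leq M_0^{p-1}+M_0^{p-5}u_n^4,\qquad
M_0^{p-5}\int u_n^4w^2\leq M_0^{p-5}S^{-3}E^2|\nabla w|_2^2\leq\tfrac12|\nabla w|_2^2 .
\]
Therefore
\[
Q_{u_n}(w,w)\geq\tfrac12|\nabla w|_2^2+\int(V_\mu-M_0^{p-1})w^2 .
\]
Choose $\delta\in(0,\frac12)$ with $(1-\delta)(1+\mu)>M_0^{p-1}$. By $\rm(G_3)$, $(1-\delta)V_\mu\geq M_0^{p-1}$ outside some ball $B_R$. So (\ref{G}) holds for $u=u_n$, with $C=M_0^{p-1}$. Lemma \ref{compact} yields a solution $u$ with $I(u)\in[\alpha,c_\lambda]$ and $\|u\|^2\leq E$. The other bounds follow from (\ref{phi}) and Lemma \ref{DG}. $\Box$

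\section{Ground state for $p\in(1,2)$}

{\bf Proof of Theorem \ref{T3}:} The set $\mathscr N$ of nontrivial solutions is nonempty by Theorem \ref{T1}. Every $u\in\mathscr N$ satisfies $\|u\|^2\leq|u|_{p+1}^{p+1}\leq C\|u\|^{p+1}$. So $\mathscr N$ stays away from $0$, and is therefore closed. By Proposition \ref{PS} it is compact. Hence $I$ attains its minimum on $\mathscr N$. $\Box$

\section{Appendix}

{\bf Proof of Lemma \ref{DG}:} Write $L=L(E)$, $Z=(E/S)^3$ and $z(k)=\int_{\{u>k\}}u^6$, so that $z(k)\leq Z$. For $k>0$, testing the equation with $v=(u-k)^+$ gives
\[
S|v|_6^2\leq|\nabla v|_2^2\leq\int_{\{u>k\}}u^{p+1}\leq k^{p-5}z(k).
\]
If $h>k$, then $u\leq\frac h{h-k}v$ on $\{u>h\}$. Hence
\[
z(h)\leq\Big(\frac h{h-k}\Big)^6S^{-3}k^{3(p-5)}z(k)^3 .
\]
Let $k_j=L(1-2^{-j-1})$ for $j\geq0$. Then $k_j\geq L/2$ and $k_{j+1}/(k_{j+1}-k_j)\leq2^{j+2}$. By the definition of $L$,
\[
z(k_{j+1})\leq2^{6j-3}Z^{-2}z(k_j)^3 .
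\]
Induction gives $z(k_j)\leq8^{-j}Z$. Thus $z(L)=0$, that is, $u\leq L$ a.e. The same holds for $-u$. $\Box$

\end{document}
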